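\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MI}{\mathbf{I}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Relative-Error Entrywise-Transformed Low Rank Approximation:\\ Four Passes for the Logarithm, and Space Bounds for Every Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

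\begin{document}
\maketitle

\begin{abstract}
An $n\times n$ matrix $A$ arrives as a stream of updates, and we want a rank-$k$ approximation to the matrix $f(A)$ obtained by applying a function $f$ to every entry. For the central example, $f(x)=\ln(1+x)$ applied to counts, the algorithms of Liang et al.\ and Jiang et al.\ use near-linear space, but have an additive error that can be far larger than the optimal error. We give the first near-linear space algorithm with $(1+\eps)$ \emph{relative} error, and we determine the number of passes exactly. Four passes and $n\cdot\poly(\eps^{-1}k\log n)$ bits suffice, whereas three passes require $\Omega(n^{4/3})$ bits.

We also treat arbitrary $f$, with no monotonicity or smoothness assumption. For fixed $k\ge2$ and $\eps$, the space needed with $O(\log n)$ passes is $\widetilde\Theta(n+H)$, where $H$ measures how far the increments of $f$ are from being subadditive. With one pass it is $\widetilde\Theta(n\min\{n,K^2\})$, up to doubling the range of the entries, where $K$ measures how far the increments are from being shift invariant. For instance, the power $x^\alpha$ of a count matrix admits relative error in near-linear space and $O(\log n)$ passes exactly when $\alpha\le2$.
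\end{abstract}

\section{Introduction}

Word co-occurrence tables, traffic logs and user--item records are matrices of counts. They are accumulated from a long sequence of events and are often too large to store. Before such a matrix is factorized, its entries are usually damped by a function such as $\ln(1+x)$ or $x^\alpha$, so the object of interest is a matrix $f(A)=(f(a_{ij}))$ that is never written down.

In the turnstile streaming model, $A$ starts at zero and receives updates $a_{ij}\gets a_{ij}\pm1$. An algorithm reads the updates a small number of times, and should output a matrix $B$ of rank at most $k$, in factored form, such that
\begin{equation}\label{eq:goal}
\norm{f(A)-B}_F^2\le(1+\eps)\,\OPT,\qquad \OPT=\norm{f(A)-[f(A)]_k}_F^2 .
\end{equation}
Here $[\,\cdot\,]_k$ denotes a best rank-$k$ approximation. When $f$ is the identity, linear sketches achieve \eqref{eq:goal} in one pass and near-linear space \cite{cw09,bwz16}.

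The known guarantees for nonlinear $f$ are weaker. Woodruff and Zhong \cite{wz16} obtained error $\OPT+\eps\norm{f(A)}_F^2$ in a distributed model, and motivated the additive term by lower bounds for some transformations. For $f(x)=\ln(1+|x|)$, Liang et al.\ \cite{lswyy20} gave a three-pass algorithm with error $10\,\OPT$ plus an additive term. Jiang et al.\ \cite{jlsww21}, whose paper is our starting point, find a left factor with error $\OPT+\eps\norm{f(A)}_F^2$ in one pass. Sarl\'os et al.\ \cite{sswz23} proved conditional time lower bounds for relative error when $A$ is given as a product of two thin matrices.

The additive term dominates when $f(A)$ is very close to rank $k$, which is when a low rank approximation is most useful. This leads to the question: \emph{for which functions $f$, and with how many passes, can relative error be achieved in near-linear space?}

\subsection{Our Contributions}

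We start with the logarithm. Throughout, $\tO$ hides powers of $\log n$.

\begin{theorem}[The logarithm]\label{thm:log}
Let $f(x)=\ln(1+x)$, and let $A$ have entries in $\{0,\dots,U\}$ with $U\le\poly(n)$.
\begin{enumerate}[label=(\alph*),nosep]
\item Four passes and $n\cdot\poly(\eps^{-1}k\log n)$ bits suffice for \eqref{eq:goal}.
\item If $k\ge4$ and $U\ge n^7$, every three-pass algorithm uses $\Omega(n^{4/3})$ bits, even if no entry is ever negative during the stream.
\item If $k\le\sqrt n$ and $\eps\ge n^{-1/8}$, then $O(1)$ passes and $\tO(nk/\eps)$ bits suffice.
\end{enumerate}
\end{theorem}

Now let $f$ be arbitrary, subject only to the polynomial precision assumption of Section~\ref{sec:prelim}, and let the entries of $A$ lie in an interval $D$ of integers. Write $D^+$ for the interval with the same left endpoint and twice the length. Let $K(D)\in[1,\infty]$ be the least $K$ such that
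\[
|f(x+u)-f(x)|\le K\,|f(y+u)-f(y)|\qquad\text{whenever } x,\,x+u,\,y,\,y+u\in D .
\]
Define $H$ by
\begin{equation}\label{eq:H}
\frac1{\sqrt H}=\min\ \sum_{i=1}^t\left(\frac{|f(x_i)-f(c)|}{|f(y)-f(c)|}+\frac1n\right),
\end{equation}
where the minimum is over all $t$ and all $c,y,x_1,\dots,x_t\in D$ such that $f(y)\ne f(c)$ and $y-c=\sum_i\pm(x_i-c)$ for some signs. We always have $1/4\le H\le n^2$.

\begin{theorem}[One pass]\label{thm:one}
One pass and $\tO(n\min\{n,K(D^+)^2k^2/\eps^4\})$ bits suffice for \eqref{eq:goal}. For $2\le k=o(n)$, every one-pass algorithm uses $\Omega(n\min\{n,K(D)^2\})$ bits, even if it outputs only the left factor.
\end{theorem}

\begin{theorem}[Several passes]\label{thm:many}
For every $\delta\in[1/n,\eps]$, one can achieve \eqref{eq:goal} with $O(\log n/\log(1/\delta))$ passes and $\tO(nk/\eps+Hk/\delta^2+k^2/\delta^4)$ bits. For $k\ge2$, every $p$-pass algorithm uses $\Omega(n+H/p)$ bits.
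\end{theorem}

Table~\ref{tab} lists some consequences. The first row shows that the additive term of \cite{jlsww21} cannot be removed in one pass. The third shows that the nonnegativity in Theorem~\ref{thm:log} is necessary. For $x^\alpha$, the lower bound of \cite{wz16} on square matrices was $\widetilde\Omega(n^{2-5/\alpha})$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
$f(x)$ & $D$ & one pass & $O(\log n)$ passes\\
\hline
$\ln(1+x)$ & $[0,U]$ & $n^2$ & $n$\\
$x^\alpha$, $\alpha>0$ & $[0,U]$ & $n\min\{n,U^{2|1-\alpha|}\}$ & $n+n^{2-2/\alpha}$\\
$\ln(1+|x|)$, $|x|^\alpha$, $\max\{x,0\}$ & $[-U,U]$ & $n^2$ & $n^2$\\
$\max\{x,x/2\}$ & $[-U,U]$ & $n$ & $n$\\
\hline
\end{tabular}
\caption{Space complexity of \eqref{eq:goal}, up to powers of $\log n$, for fixed $k\ge2$ and $\eps$, and $n\le U\le\poly(n)$. The parameters $K$ and $H$ are computed in Appendix~\ref{app:examples}.}\label{tab}
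\end{table}

Our algorithms repeatedly improve an approximation $B$ by sampling from the residual $f(A)-B$. This follows adaptive sampling \cite{drvw06} and its turnstile version \cite{mrwz20}, but here the residual is not a linear function of the stream. We pull each entry of $B$ back through $f$ to an integer $c$, and sketch $a-c$ in a metric adapted to $f$. If $K$ is small, the metric can be chosen without knowing $c$, and all rounds share one pass. Otherwise it must depend on $c$, and the cost is $H$.

For the logarithm, choosing the metric only requires the order of magnitude of the entry. Two passes predict it for all but $\poly(k\log n)(\OPT+n)$ entries. A third pass finds the exceptions that matter, and the fourth runs the one-pass algorithm. The lower bound for three passes hides a single entry under three masks, which have to be removed in order.

Several ingredients have precedents. Our sketch combines \textsf{CountSketch} \cite{ccf04} and precision sampling \cite{ako11} with random characters, which Wang \cite{w24} and Pettie and Wang \cite{pw24} used to estimate moments. Guha, Indyk and McGregor \cite{gim08} identified the lack of shift invariance as an obstacle to sketching divergences. The parameter $H$ is related to the \textsf{ShortLinearCombination} problem of Braverman et al.\ \cite{bcwy16}. Sampling submatrices of all aspect ratios was used for rank testing in \cite{blwz19}.

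We do not optimize the dependence on $k$ and $\eps$, and we make no claim about running time. The proof of Theorem~\ref{thm:log}(b) uses deletions and both output factors. We do not know whether insertion-only streams also need four passes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Let $M=f(A)$, with rows $M_i$. We index entries by $e\in[n]^2$ and write $\circ$ for the entrywise product. For a current approximation $B$, the residual is $R=M-B$. We assume that $n$ is large and $\eps\le1/2$, and we put $\lambda=\log^4n$. An event holds \emph{with good probability} if it fails with probability $O(\log^{-2}n)$. Each algorithm relies on $O(\log n)$ such events, and gives up if it would exceed its space bound.

\paragraph{The Model.} The interval $D$ contains $0$, and $f$ is not constant on $D$. For some constant $C$ we have $|D|\le n^C$ and $|f|\le n^C$ on $D$, and distinct values of $f$ on $D$ differ by at least $n^{-C}$. The stream has polynomial length and its final matrix lies in $D^{n\times n}$. An algorithm knows $f$ and must succeed with probability $2/3$.

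Space is the number of bits carried from one update to the next, including random seeds. Our algorithms retain the seeds and integer counters of all their passes. Every real quantity below is a function of these, so no real numbers are stored. To \emph{read} an entry means to maintain it exactly during a pass.

\paragraph{Useful Inequalities.} The following facts are standard in substance; see \cite{am07,ako11,dmm08,fkv04}. Appendix~\ref{app:ineq} proves them in the form we need.

\begin{lemma}\label{lem:trunc}
For every matrix $N$, we have $\norm{M-[M+N]_k}_F\le\sqrt{\OPT}+2\sqrt{2k}\,\norm{N}_2$.
\end{lemma}

\begin{lemma}\label{lem:sparsify}
Let $G\in[-\sigma,\sigma]^{n\times n}$. Let $\Omega\in\{0,1\}^{n\times n}$ have $2\lceil\log_2n\rceil$-wise independent entries of mean $p\ge1/n$. With probability at least $1-1/n$, we have $\norm{p^{-1}\Omega\circ G-G}_2=O(\sigma\sqrt{n/p}\log n)$.
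\end{lemma}

A \emph{sampling matrix} $S$ with probabilities $p_j>0$ contains the $j$-th standard basis vector, divided by $\sqrt{p_j}$, as a column with probability $p_j$, independently for each $j$.

\begin{lemma}\label{lem:sample}
Let $Z$ have orthonormal columns and at most $n$ rows $z_j$, and let $N$ have columns $N_{*j}$. Let $\eta\in(0,1)$, $s=\eta^{-2}\log^2n$ and $\Delta=SS^\top-\Id$. The following hold with good probability.
\begin{enumerate}[label=(\alph*),nosep]
\item If $p_j\ge\min\{1,s\norm{z_j}_2^2\}$, then $\norm{Z^\top\Delta Z}_2\le\eta$ and $\norm{N\Delta Z}_F\le\eta\norm N_F$.
\item If $\norm N_F\le E$ and $p_j\ge\min\{1,ks\norm{N_{*j}}_2^2/E^2\}$, then $\norm{N\Delta N^\top}_F$ and $|\tr N\Delta N^\top|$ are at most $\eta E^2/\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $Z$ have $r$ orthonormal columns. From $\tO(r/\eps)$ random columns of a matrix $G$, whose distribution depends only on $Z$, one can compute $X$ such that $\norm{G-XZ^\top}_F^2\le(1+\eps)\norm{G-GZZ^\top}_F^2$ with good probability.
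\end{lemma}

A \emph{dyadic variable} $t$ takes the values $1,\frac12,\dots,2^{-\lceil\log_2(8n^2)\rceil}$, with $\Pr\{t\le x\}=x$ for each such value $x$. Thus $\E t^{-1}=O(\log n)$. We obtain \emph{priorities} $(t_e)$ as the entrywise minimum of $O(\log n)$ independent families of pairwise independent dyadic variables. Thus $\E t_e^{-1}=O(\log^2n)$.

\begin{lemma}\label{lem:priority}
For each fixed vector $v$ indexed by entries, $\max_ev_e^2/t_e\ge\norm v_2^2$ with probability at least $1-n^{-3}$, and $\sum_ev_e^2/t_e\le\lambda\norm v_2^2$ with good probability.
\end{lemma}

\section{Algorithm}

We first build a sketch that estimates entries of the residual to prescribed precisions. We then use it for one pass, for several passes, and for the logarithm.

\subsection{Residual Sketch}

Fix an odd integer $q$ with $n|D|<q\le\poly(n)$. A \emph{length} is a function $d:\Z_q\to[0,\infty)$ with $d(0)=0$, $d(-u)=d(u)$ and $d(u+v)\le d(u)+d(v)$. The next lemma uses the kernel $\exp(-d)$, a familiar device for embedding metrics into Hilbert space.

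\begin{lemma}\label{lem:freq}
For every length $d$ there is a symmetric random variable $\theta\in\Z_q$ such that $\phi(u)=\E\cos(2\pi\theta u/q)$ satisfies $\max\{0,1-d(u)^2\}\le\phi(u)\le q\exp(-d(u))$ for all $u$.
\end{lemma}
\begin{proof}
Let $g=\exp(-d)$, and draw $\theta$ with probability proportional to $|\hat g(\theta)|^2$. By Parseval's identity,
\[
\phi(u)=\frac{\sum_xg(x)g(x+u)}{\sum_xg(x)^2}\ge0 .
\]
The upper bound holds because $g(x)g(x+u)\le\exp(-d(u))$ and $g(0)=1$. Since $|d(x)-d(x+u)|\le d(u)$, we also have $(g(x)-g(x+u))^2\le d(u)^2(g(x)^2+g(x+u)^2)$. Summing over $x$ gives $1-\phi(u)\le d(u)^2$.
\end{proof}

\begin{lemma}\label{lem:sketch}
Fix $w\ge1$, a set $\cE$ of entries, and lengths $d_e$ for $e\in\cE$, with corresponding functions $\phi_e$. There is a one-pass sketch of $\tO(w)$ bits with the following property. Suppose that after the pass we are given integers $c_e$, independent of the randomness of the sketch, with $\sum_{e\in\cE}d_e(a_e-c_e)^2\le w$. Then with probability at least $1-1/n$ we obtain, for all $e\in\cE$ and $x\in D$, an estimate $\hat\phi_e(x)$ within $0.1$ of $\phi_e(a_e-x)$.
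\end{lemma}
\begin{proof}
Take a pairwise independent hash function $h$ from $\cE$ to $\lceil10^4w\rceil$ buckets. Independently, take pairwise independent $\theta_e$ distributed as in Lemma~\ref{lem:freq}. (Seeds of $O(\log n)$ bits suffice. Rounding the probabilities symmetrically changes the expectations below by $O(1/n)$, which the constants absorb.) Bucket $b$ stores $Z_b=\sum_{h(e)=b}\theta_ea_e\bmod q$. Given $e$ and $x$, compute
\[
Y=Z_{h(e)}-\theta_ex-\sum_{e'\ne e,\ h(e')=h(e)}\theta_{e'}c_{e'} .
\]
Modulo $1$ we have $Y/q\equiv\theta_e(a_e-x)/q+\nu$. Here $\nu$ is the sum, over the same $e'$, of the representatives $\xi_{e'}\in(-\frac12,\frac12)$ of $\theta_{e'}(a_{e'}-c_{e'})/q$. By symmetry $\E\xi_{e'}=0$. Since $8\xi^2\le1-\cos2\pi\xi$ on this interval, $\E\xi_{e'}^2\le d_{e'}(a_{e'}-c_{e'})^2/8$. Pairwise independence gives $\E\nu^2\le1/80000$, so
\[
|\E\cos(2\pi Y/q)-\phi_e(a_e-x)|\le2\pi\E|\nu|<0.05 .
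\]
Average $\cos(2\pi Y/q)$ over $O(\log n)$ independent copies, and apply Hoeffding's inequality and a union bound.
\end{proof}

A \emph{query} consists of precisions $\tau_e\in(0,\infty]$ and a budget $w\ge1$, fixed before a pass. It is \emph{valid} for $B$ if $\sum_eR_e^2/\tau_e^2\le w$. An \emph{answer} is a matrix $\hat R$ with $|\hat R_e-R_e|\le\tau_e$ for all $e$.

\begin{lemma}\label{lem:query}
A valid query can be answered with probability at least $1-1/n$ in each of the following ways.
\begin{enumerate}[label=(\alph*),nosep]
\item Suppose that each $a_e$ with $\tau_e<\infty$ is known to lie in an interval $D_e\subseteq D$ with $K(D_e^+)\le K$. Then one pass and $\tO(K^2w)$ bits suffice. The matrix $B$ may be supplied after the pass, provided it is independent of the randomness of the sketch.
\item Suppose that $B$ is known in advance. Then one pass and $\tO(Hw)$ bits produce a list of $\tO(Hw)$ entries that contains every $e$ with $|R_e|\ge\tau_e$. A second pass reads the list, and we put $\hat R_e=0$ for the other entries.
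\end{enumerate}
\end{lemma}
\begin{proof}
Discard the entries with $\tau_e=\infty$ or $|D_e|=1$; in (b), put $D_e=D$. Let $c_e\in D_e$ minimize $|f(c_e)-B_e|$. Then $|f(c_e)-B_e|\le|R_e|$ and $|f(a_e)-f(c_e)|\le2|R_e|$. Define the length
\[
\ell_e(u)=\min\Big\{\sum_i\Big(\frac{|f(x_i)-f(y_i)|}{\tau_e}+\frac1n\Big)\ :\ u\equiv\sum_i\pm(x_i-y_i)\pmod q\Big\}.
\]
In (a) the points $x_i,y_i$ range over $D_e$, so $\ell_e$ does not depend on $B$. In (b) we require in addition that $y_i=c_e$. A representation with one term gives $\ell_e(a_e-c_e)\le2|R_e|/\tau_e+1/n$, and hence
\[
\sum_e\ell_e(a_e-c_e)^2\le8w+2 .
\]
We apply Lemma~\ref{lem:sketch} to $d_e=\kappa\ell_e$, which costs $\tO(\kappa^2w)$ bits. Note that if $|u|<|D|$ and $\ell_e(u)<1$, then an optimal representation of $u$ has fewer than $n$ terms. By the choice of $q$, it is then an equality of integers.

(a) Take $\kappa=K\ln(2q)$, and let $x\in D_e$ maximize $\hat\phi_e(x)$. Since $\hat\phi_e(a_e)\ge0.9$, we have $\phi_e(a_e-x)\ge0.8$. Lemma~\ref{lem:freq} then gives $\ell_e(a_e-x)<1/K$.

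Walk from $x$ to $a_e$ using the terms of an optimal representation as steps. While steps of both signs remain, take one that points towards the midpoint of $D_e^+$. Each step is at most half the length of $D_e^+$, so the walk stays in $D_e^+$. When only one sign remains, the walk moves monotonically to $a_e$. The $i$-th term therefore changes $f$ by at most $K|f(x_i)-f(y_i)|$, and
\[
|f(a_e)-f(x)|\le K\tau_e\ell_e(a_e-x)\le\tau_e .
\]
We output $\hat R_e=f(x)-B_e$.

(b) Take $\kappa=2\sqrt H\ln(2q)$. List $e$ if $|f(c_e)-B_e|\ge\tau_e/2$ or $\hat\phi_e(c_e)\le0.6$. At most $4w$ entries meet the first condition. The second implies $d_e(a_e-c_e)^2\ge0.3$, so $\tO(Hw)$ entries meet it.

Suppose that $|R_e|\ge\tau_e$ and the first condition fails. Then $|f(a_e)-f(c_e)|\ge\tau_e/2$. We claim that $\ell_e(a_e-c_e)\ge1/(2\sqrt H)$. If $\ell_e(a_e-c_e)\ge1$, this follows from $H\ge1/4$. Otherwise the representation holds over the integers, and the claim follows from \eqref{eq:H} with $c=c_e$ and $y=a_e$. Thus $\phi_e(a_e-c_e)\le1/2$, and $e$ is listed.
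\end{proof}

\begin{lemma}\label{lem:scale}
Suppose that $\norm R_F\le n^{C+3}$. There are $O(\log n)$ random queries of budget $64\lambda$, chosen independently of $B$, whose answers with good probability either determine $M$ exactly or give a power of two $E\ge n^{-C}/8$ with $\norm R_F\le E\le4\sqrt\lambda\norm R_F$.
\end{lemma}
\begin{proof}
Draw priorities, and condition on the events of Lemma~\ref{lem:priority} for $R$. Then $y=\max_e|R_e|/\sqrt{t_e}$ lies between $\norm R_F$ and $\sqrt\lambda\norm R_F$. For every power of two $E\in[n^{-C}/8,2n^{C+3}]$, make the query $\tau_e=E\sqrt{t_e}/8$. If $\norm R_F\le E$, this query is valid and $\hat y=\max_e|\hat R_e|/\sqrt{t_e}$ is within $E/8$ of $y$.

Scan the values of $E$ downwards, maintaining $\norm R_F\le E$. If $\hat y>3E/8$, then $y\ge E/4$ and we return $E$. Otherwise $\norm R_F\le y\le E/2$ and we continue. If we reach the smallest $E$, then $\norm R_F\le n^{-C}/4$, and rounding each $B_e$ to the nearest value of $f$ on $D$ gives $M$.
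\end{proof}

Whenever $M$ is determined exactly, our algorithms stop and output $[M]_k$. In the other case $\norm R_F\ge n^{-C-1}$.

\subsection{Low-Rank Approximation in One Pass}\label{sec:one}

Let $\gamma=\eps/(\sqrt k\log^5n)$ and $J=\lfloor\log_4n\rfloor$. For a scale $E$ and $0\le\ell\le J$, put $\sigma_\ell=2^{-\ell}\gamma E/\sqrt n$ and $s_\ell(x)=\operatorname{sign}(x)\max\{|x|-\sigma_\ell,0\}$. Let $h_0=s_0$ and $h_\ell=s_\ell-s_{\ell-1}$ for $\ell\ge1$. Each $h_\ell$ is $1$-Lipschitz and vanishes on $[-\sigma_\ell,\sigma_\ell]$, and $|h_\ell|\le\sigma_\ell$ for $\ell\ge1$.

Let $\Omega_\ell$ be as in Lemma~\ref{lem:sparsify} with $p=4^{-\ell}$. The \emph{level query} $(E,\ell)$ has precision $\gamma\sigma_\ell$ on the support of $\Omega_\ell$, precision $\infty$ elsewhere, and budget $n\gamma^{-4}\log^3n$.

\begin{algorithm}[h]
\caption{Relative error from nonadaptive queries}\label{alg:one}
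\begin{algorithmic}[1]
\State Independently for each of $O(\log n)$ rounds, prepare the queries of Lemma~\ref{lem:scale} and the level queries for all scales $E$ that it can return
\State Sketch all of these queries in one pass, and set $B\gets0$
\For{each round}
\State Obtain $E$ from Lemma~\ref{lem:scale}, and the answers $\hat R^{(\ell)}$ to the level queries $(E,\ell)$
\State $\widetilde R\gets\sum_{\ell=0}^J4^\ell\,\Omega_\ell\circ h_\ell(\hat R^{(\ell)})$ and $B\gets[B+\widetilde R]_k$
\EndFor
\State Apply Lemma~\ref{lem:scale} with one further set of its queries, sketched in the same pass, and \Return $B$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:one}]
We can always store $A$. Otherwise we run Algorithm~\ref{alg:one} using Lemma~\ref{lem:query}(a) with $D_e=D$, which takes $\tO(K(D^+)^2nk^2/\eps^4)$ bits.

Fix a round. The matrix $B$ depends only on earlier rounds, and $E$ is independent of the level queries. For a level query, $\E\sum_eR_e^2/\tau_e^2=n\gamma^{-4}\norm R_F^2/E^2\le n\gamma^{-4}$. So with good probability all $J+1$ of them are valid. The error $\widetilde R-R$ has three parts.

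\emph{Truncation.} We have $\norm{R-\sum_\ell h_\ell(R)}_F\le n\sigma_J\le2\gamma E$.

\emph{Sampling.} By Lemma~\ref{lem:sparsify}, $\norm{4^\ell\Omega_\ell\circ h_\ell(R)-h_\ell(R)}_2=O(\gamma E\log n)$ for $\ell\ge1$. For $\ell=0$ the difference is zero.

\emph{Estimation.} Let $G_\ell$ have entry $\sigma_\ell$ where $|R_e|\ge\sigma_\ell/2$ and entry $0$ elsewhere, so that $\norm{G_\ell}_F\le2E$. On the support of $\Omega_\ell$ we have $|h_\ell(\hat R^{(\ell)})-h_\ell(R)|\le\gamma G_\ell$ entrywise, because both terms vanish when $|R_e|<\sigma_\ell/2$. The operator norm of a matrix is at most that of any entrywise upper bound on its absolute value. By Lemma~\ref{lem:sparsify}, level $\ell$ therefore contributes at most $\gamma\norm{4^\ell\Omega_\ell\circ G_\ell}_2\le\gamma(2E+O(\gamma E\log n))$.

In total $\norm{\widetilde R-R}_2=O(\gamma E\log^2n)=O(\gamma\norm R_F\log^4n)$. By Lemma~\ref{lem:trunc}, the next iterate $B'$ satisfies
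\[
\norm{M-B'}_F\le\sqrt{\OPT}+\eps\norm{M-B}_F .
\]
In particular all residuals have norm at most $2\norm M_F$, as Lemma~\ref{lem:scale} requires. After $O(\log n)$ rounds, $\norm R_F\le\sqrt{\OPT}/(1-\eps)+\eps n^{-C-1}$. The last line of the algorithm either recovers $M$ or certifies that $n^{-C-1}\le\norm R_F$. In the second case $\norm R_F\le\sqrt{\OPT}/(1-\eps)^2$. Rescaling $\eps$ finishes the proof.
\end{proof}

\subsection{Low-Rank Approximation in Several Passes}

Using Lemma~\ref{lem:query}(b) in Algorithm~\ref{alg:one} would cost $nH$ bits. To reach $n+H$, we pass to a small submatrix, as Frieze, Kannan and Vempala do \cite{fkv04}. The next lemma preserves projection costs in the sense of \cite{cemmp15}, up to an additive term that depends only on the residual.

\begin{lemma}\label{lem:coreset}
Let $B$ be known and have rank at most $k$. Let $(G,F)$ be $(M,B)$, or $((MS_0)^\top,(BS_0)^\top)$ for a known sampling matrix $S_0$. Put $N=G-F$, and suppose that $\norm N_F\le E$ for a known $E$. For $\eta\in(0,1)$, two passes and $\tO(n+Hk/\eta^2)$ bits give a sampling matrix $S$ with $\tO(k/\eta^2)$ columns such that, with good probability, $\norm{NS}_F^2\le2E^2$ and
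\[
\Big|\norm{(\Id-P)GS}_F^2-\norm{(\Id-P)G}_F^2\Big|\le\eta\big(2\norm{(\Id-P)G}_F^2+9E^2\big)
\]
for all orthogonal projections $P$ of rank at most $k$.
\end{lemma}
\begin{proof}
Let the columns of $Z$ be an orthonormal basis of the row space of $F$, and let $s=\eta^{-2}\log^2n$. Draw priorities, and let $y_j$ be the maximum of $ksN_e^2/(t_eE^2)$ over column $j$. By Lemma~\ref{lem:priority} we may condition on $y_j\ge ks\norm{N_{*j}}_2^2/E^2$ for all $j$ and on $\sum_eN_e^2/t_e\le\lambda E^2$.

Let $p_j$ be the smallest value of a dyadic variable that is at least $\min\{1,\max\{y_j,s\norm{z_j}_2^2\}\}$. Then $\sum_jp_j=\tO(ks)$. Draw independent dyadic variables $r_j$, and keep column $j$ if $r_j\le p_j$. This happens with probability exactly $p_j$, and it defines $S$.

To find $S$, query $N$ with $\tau_e^2=r_jt_eE^2/(2ks)$ for $e$ in column $j$. The entries of $N$ are known multiples of distinct entries of $R$, so this is a query on $R$ with rescaled precisions. By Markov's inequality it is valid for a budget $\tO(ks)$ with good probability. Lemma~\ref{lem:query}(b) tells us whether $y_j\ge r_j/2$, and gives $y_j$ exactly if so. If $y_j<r_j/2$, then replacing $y_j$ by $0$ changes neither whether $j$ is kept nor, when it is kept, the value of $p_j$. So we can compute $S$.

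Both parts of Lemma~\ref{lem:sample} apply, and $\norm{NS}_F^2=\norm N_F^2+\tr N\Delta N^\top\le2E^2$. Put $Q=\Id-P$ and $X=QFZ$, so that $QG=XZ^\top+QN$. The difference of the two costs is
\[
\tr(XZ^\top\Delta ZX^\top)+2\tr(QN\Delta ZX^\top)+\tr(N\Delta N^\top)-\tr(PN\Delta N^\top).
\]
Its absolute value is at most $\eta(\norm X_F^2+2\norm X_FE+2E^2)$. The lemma follows from $\norm X_F\le\norm{QG}_F+E$.
\end{proof}

\begin{algorithm}[h]
\caption{One round of refinement (nine passes)}\label{alg:many}
\begin{algorithmic}[1]
\State Obtain $E$ from Lemma~\ref{lem:scale}, answering its queries by Lemma~\ref{lem:query}(b)
\State Obtain $S$ from Lemma~\ref{lem:coreset} for $(M,B)$ with the bound $E$
\State Obtain $S'$ from Lemma~\ref{lem:coreset} for $((MS)^\top,(BS)^\top)$ with the bound $2E$
\State Read $W=(MS)^\top S'$, and let $V$ hold its top (at most $k$) left singular vectors
\State Apply Lemma~\ref{lem:reg} to $MS$ and $V$ to get $X$; let $Z$ be an orthonormal basis of its column space
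\State Apply Lemma~\ref{lem:reg} to $M^\top$ and $Z$ to get $Y$, and \Return $B'=ZY^\top$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:many}]
Run Algorithm~\ref{alg:many} with $\eta=\delta/\log^5n$. Note that $\OPT\le\norm R_F^2\le E^2$. Apply Lemma~\ref{lem:coreset} to an optimal projection for $M$, and then to an optimal projection for $(MS)^\top$. This shows that the optimal rank-$k$ costs of $MS$ and of $W$ are at most $\OPT+O(\eta)E^2$.

Now go back. Applying the lemma to $VV^\top$ gives $\norm{MS(\Id-VV^\top)}_F^2\le\OPT+O(\eta)E^2$. Hence
\[
\norm{(\Id-ZZ^\top)MS}_F^2\le\norm{MS-XV^\top}_F^2\le(1+\eps)\OPT+O(\eta)E^2 .
\]
Applying the lemma to $ZZ^\top$ gives the same bound for $\norm{(\Id-ZZ^\top)M}_F^2$. Since $E^2\le16\lambda\norm R_F^2$, the last line of the algorithm yields
\[
\norm{M-B'}_F^2\le(1+\eps)^2\OPT+\delta\norm{M-B}_F^2 .
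\]
Start from $B=0$, perform $O(\log n/\log(1/\delta))$ rounds, and finish with Lemma~\ref{lem:scale} as in Section~\ref{sec:one}. The error is $(1+O(\eps))\OPT$, and we rescale $\eps$ and $\delta$. In each round, lines 1--3 use $\tO(n+Hk/\delta^2)$ bits, line 4 uses $\tO(k^2/\delta^4)$, and lines 5--6 use $\tO(nk/\eps)$.
\end{proof}

For the logarithm $H=O(\log^2n)$ (Appendix~\ref{app:examples}). Taking $\delta=n^{-1/8}$ proves Theorem~\ref{thm:log}(c).

\subsection{Four Passes for the Logarithm}

Here $|M_e|\le L$ for some $1\le L=O(\log n)$. The first two passes use nothing else about $f$.

\begin{lemma}\label{lem:predict}
Two passes and $n\cdot\poly(k\log n)$ bits give, with good probability, a matrix $B^0$ with $\norm{M-B^0}_F^2\le\alpha(\OPT+n)$, where $\alpha=\poly(k\log n)$. Its rank may exceed $k$.
\end{lemma}
\begin{proof}
\emph{The first pass.} Let $h=\lceil\log_2n\rceil$. Choose row sets $[n]=I_0\supseteq\dots\supseteq I_h$, keeping each row with probability $1/2$ at each step. Let $J_a$ contain each column independently with probability $p_a=2^{a-h}$. Read the submatrices $I_a\times J_a$, each of which has expected size at most $n$. Write $\norm v_{(a)}^2=p_a^{-1}\sum_{j\in J_a}v_j^2$.

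Let $m=\lceil k\log_2(1+n^2L^2)\rceil$. We claim that for some $4\le\beta=\poly(k\log n)$, with good probability,
\begin{equation}\label{eq:uniform}
\norm v_{(a)}\le2\norm v_2+\beta/\sqrt{p_a}\qquad\text{and}\qquad\norm v_2\le2\norm v_{(a)}+\beta/\sqrt{p_a}
\end{equation}
for all $a$ and all combinations $v$ of at most $2m$ rows of $M$ with coefficients in $[-2,2]$. Indeed, $\sum_{j\in J_a}v_j^2/(4mL)^2$ is a sum of independent variables in $[0,1]$. If its mean is $\mu$, then it lies in $[\mu/2-z,2\mu+z]$ except with probability $2\exp(-\Omega(z))$. Take $z=O(m\log n)$ and a union bound over the $n^{O(m)}$ combinations whose coefficients are multiples of $1/n$. Rounding the coefficients changes either norm by at most $4mL/\sqrt{p_a}$, which proves the claim.

\emph{Selecting rows.} For $T\subseteq[n]$, let $\cC(T)=\{\sum_{i\in T}x_iM_i:\norm x_2\le1\}$. Given a power of two $\Phi\ge2n\beta^2$, put $\theta_a=\sqrt{2^{-a}\Phi}$, so that $\theta_a\ge\beta/\sqrt{p_a}\ge4$. Build $T_a\subseteq I_a$ greedily: while some row of $I_a$ is at $\norm\cdot_{(a)}$-distance more than $2\theta_a$ from $\cC(T_a)$, add it to $T_a$. We use the smallest $\Phi$ for which every $T_a$ ends with at most $m$ rows.

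We show that $\Phi\le\poly(k\log n)(\OPT+n)$ by a determinant argument, as in \cite{cmp16}. Write $M=M^*+N$ with $M^*=[M]_k$. By Markov's inequality, with good probability $\sum_{i\in I_a}\norm{N_i}_2^2\le2^{-a}\OPT\log^3n$ for all $a$. Consider a candidate $\Phi\ge32\,\OPT\log^3n$ and a moment at which $|T_a|\le m$. Viewing rows as column vectors, put $\Sigma=\Id+\sum_{j\in T_a}M_j^*M_j^{*\top}$.

Suppose that $i\in I_a\setminus T_a$ has $M_i^{*\top}\Sigma^{-1}M_i^*\le1$. Then $M_i^*=\sum_{j\in T_a}x_jM_j^*+y$ with $\norm x_2^2+\norm y_2^2\le1$, and
\[
\Big\|M_i-\sum_{j\in T_a}x_jM_j\Big\|_2\le1+\Big(2\sum_{j\in I_a}\norm{N_j}_2^2\Big)^{1/2}\le\theta_a/2 .
\]
By \eqref{eq:uniform}, this row is not added. So every addition more than doubles $\det\Sigma$. As $\det\Sigma\le(1+\norm M_F^2)^k\le2^m$, there are at most $m$ additions, which gives the bound on $\Phi$.

Call row $i$ \emph{$a$-covered} if its Euclidean distance from $\cC(T_a)$ is at most $5\theta_a$. By \eqref{eq:uniform}, every row of $I_a$ is $a$-covered. For a fixed $T$ with $|T|\le m$, consider the $\lceil2^a(m+3)\ln n\rceil$ rows farthest from $\cC(T)$, if there are that many rows. The set $I_a$ misses all of them with probability at most $n^{-m-3}$. By a union bound over $T$ and $a$, only $O(2^am\log n)$ rows fail to be $a$-covered.

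Let $b(i)$ be the largest $a$ for which row $i$ is $a$-covered; it exists because $I_0=[n]$. For each $a\le h$ there are $O(2^am\log n)$ rows with $b(i)=a$. Therefore
\begin{equation}\label{eq:levels}
\sum_i\theta_{b(i)}^2=O(\Phi m\log^2n).
\end{equation}

\emph{The second pass.} Read the rows in $\bigcup_aT_a$. Let $V_a\subseteq\R^{J_a}$ be spanned by the restrictions to $J_a$ of the rows in $T_a\cup\dots\cup T_h$. These rows lie in $I_a$, so $V_a$ is already known after the first pass. Apply Lemma~\ref{lem:reg} to $V_a$ with $O(\log n)$ independent samples and constant accuracy, and read the sampled columns in the second pass as well.

For each row $i$ this gives $O(\log n)$ candidates in $V_a$. Let $\rho$ be the $\norm\cdot_{(a)}$-distance from $M_i$ to $V_a$. With probability at least $1-n^{-3}$, a majority of the candidates are within $2\rho$ of $M_i$. Among the balls that are centered at a candidate and contain a majority, take a smallest one, and call its center $\hat v_{i,a}$. Its radius is at most $4\rho$, and two majorities intersect, so $\norm{M_i-\hat v_{i,a}}_{(a)}\le6\rho$.

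Row $i$ of $B^0$ is a vector $v'\in\cC(T_{b'})$ such that
\[
\norm{v'-\hat v_{i,a}}_{(a)}\le77\theta_a\qquad\text{for all }a\le b',
\]
with $b'$ as large as possible. To analyze this rule, let $b=b(i)$ and take $v\in\cC(T_b)$ with $\norm{M_i-v}_2\le5\theta_b$. For $a\le b$, the restriction of $v$ lies in $V_a$, and $\norm{M_i-v}_{(a)}\le11\theta_a$ by \eqref{eq:uniform}. Hence $\norm{v-\hat v_{i,a}}_{(a)}\le77\theta_a$, and so $b'\ge b$. Both $v$ and $v'$ then satisfy the constraint for $a=b$, which gives $\norm{v-v'}_{(b)}\le154\theta_b$. By \eqref{eq:uniform}, $\norm{M_i-v'}_2=O(\theta_b)$. The lemma follows from \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(a)]
Compute $B^0$ in the first two passes. We use two more passes to answer the queries of Algorithm~\ref{alg:one}, after which the analysis of Section~\ref{sec:one} applies.

There are $\poly(\log n)$ queries, each of budget $w\le n\cdot\poly(\eps^{-1}k\log n)$. Within a query, $\mu=\E\tau_e^{-2}$ is the same for all $e$. The analysis uses a query at scale $E$ only when $\norm R_F\le E$, and for both kinds of query this implies $\mu\norm R_F^2\le w$. Every iterate has rank at most $k$, so only the queries with $\mu\,\OPT\le w$ need correct answers.

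Fix such a query. If $\tau_e\ge L$, we estimate $M_e$ by $0$. Let $\cE$ be the set of remaining entries. Markov's inequality gives $\Pr\{e\in\cE\}\le\min\{1,L^2\mu\}$, so
\[
\E\sum_{e\in\cE}(M_e-B_e^0)^2\le\alpha(\OPT+n)\min\{1,L^2\mu\}\le\alpha(L^2w+n).
\]
With good probability this sum is $\tO(\alpha(w+n))$ for all such queries at once.

In the third pass, apply Lemma~\ref{lem:query}(b) to $B^0$, with precision $1$ on $\cE$ and $\infty$ elsewhere. Since $H=O(\log^2n)$, this takes $\tO(\alpha(w+n))$ bits. It lists every $e\in\cE$ with $|M_e-B_e^0|\ge1$.

For every unlisted $e\in\cE$, we now know that $a_e$ lies in the interval $D_e=\{x\in D:|f(x)-B_e^0|<1\}$. On $D_e^+$ the derivative $1/(1+x)$ varies by a factor of at most $2\exp(2)<15$, so $K(D_e^+)\le15$. The fourth pass reads the listed entries and applies Lemma~\ref{lem:query}(a) to the rest of $\cE$. The query can then be answered for a matrix $B$ supplied afterwards, as Algorithm~\ref{alg:one} requires.
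\end{proof}

\section{Lower Bounds}

We give consecutive parts of the stream to different players, who pass the $\cS$-bit state of the algorithm to one another. We use only that the squared error is at most $2\,\OPT$. We write $\MI$ for mutual information.

\subsection{Three Passes for the Logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:log}(b)]
Suppose that $\cS=o(n^{4/3})$. Let $m=\lceil n^{2/3}\rceil$, $\rho=1/(100m)$, $Q=n^3$ and $T=20n$.

\emph{The instance.} Order the rows and the columns at random, and choose independent uniform integers $r,s\in(n/2,n]$. Let $\mathcal O$ be the rectangle formed by the first $r$ rows and the first $s$ columns. Let $I$ and $J$ be its last $m$ rows and columns, and let $e^*=(i^*,j^*)$ be its last entry. Put $I^-=I\setminus\{i^*\}$ and $J^-=J\setminus\{j^*\}$.

For $b\in\{0,1\}$ we define \emph{world $b$}. Let $X\in\{0,1\}^{n\times n}$ and $Y,Z\in[Q]^{n\times n}$ be independent and uniform. Let $G$ have independent Bernoulli$(\rho)$ entries outside $I\times J$ and be zero on $I\times J$, except that $G_{e^*}=b$. Put
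\[
Y'=Y+G,\qquad Z'=(Z+\one_{I\times J})|_{\mathcal O}.
\]
Alice adds $X$, then Bob adds $TY$, and then Carol adds $T^2Z$. Finally Dave, who holds the set $\mathcal O$ and the matrices $Y'$ and $Z'$, adds $T(1-Y')$ everywhere, $T^2(1-Z')$ on $\mathcal O$, and $T^3Q$ off $\mathcal O$. The result is
\[
A=X+T(1-G)+\begin{cases}T^2(1-\one_{I\times J})&\text{on }\mathcal O,\\ T^2Z+T^3Q&\text{off }\mathcal O.\end{cases}
\]
Dave applies only the net change to each entry, so all entries stay in $[0,n^7]$.

In world $1$ we have $M_{e^*}=X_{e^*}\ln2$. The other entries of $M$ are within $2/T$ of $\ln T$ on $I\times J$, of $\ln T^2$ on the rest of $\mathcal O$, and of $\ln(T^3Q)$ off $\mathcal O$. Hence $M$ is within Frobenius distance $0.1$ of a matrix of rank at most $4$, and entry $e^*$ of a correct output reveals $X_{e^*}$. Fix the coins of the algorithm so that it is correct with probability at least $2/3$ in world $1$.

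\emph{What Alice sees must distinguish the worlds.} Let $\sigma$ consist of the three states that Alice sends and the two that she receives. Given $\sigma$ and all random choices other than $X$, the output is fixed, and $X$ is uniform on the matrices consistent with Alice's three transitions. This set depends only on $\sigma$. Thus $\beta(\sigma,e)=|\Pr\{X_e=1\mid\sigma\}-\frac12|$ is the same function in both worlds, and $\E\beta(\sigma,e^*)\ge1/6$ in world $1$.

In world $0$, given $I$ and $J$, the entry $e^*$ is uniform on $I\times J$ and independent of the players' inputs. Since $\sum_e\MI(X_e;\sigma\mid I,J)\le5\cS$, Pinsker's inequality gives $\E\beta(\sigma,e^*)=O(\sqrt{\cS}/m)=o(1)$. For a contradiction, it suffices to show that the laws of $(\sigma,e^*)$ in the two worlds have total variation distance at most $0.1$.

Let $\nu_1,\nu_2$ be the first two states sent by Bob, and let $\mu$ be the first state sent by Carol. Put
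\[
V=(X,\mathcal O,I,J,e^*,Y',Z',\nu_1,\mu,\nu_2).
\]
The tuple $V$ depends on $Z$ only through $(\mu,Z')$. Given $V$, in either world, $Z$ is therefore uniform on the matrices that equal $Z'-\one_{I\times J}$ on $\mathcal O$ and take the state $\nu_1$ to $\mu$. Also, $\sigma$ is a function of $(V,Z)$. So it suffices to compare the two laws of $V$. We first make three changes in each world.

\emph{Change 1.} Replace $Z'$ by $(Z+\one_{I^-\times J^-})|_{\mathcal O}$. To bound the effect, fix $X$, $Y$ and the two orders. Then $\mu$ is a function of $Z$ that does not depend on $r$ or $s$. List the entries row by row. By the chain rule, $\sum_e\MI(\mu;Z_e\mid Z_{<e})\le\cS$. The set $\Gamma=\{i^*\}\times J$ consists of $m$ consecutive entries, and all of $\mathcal O\setminus\Gamma$ precedes it. As the entries of $Z$ are independent,
\[
\MI(Z_\Gamma;\mu,Z_{\mathcal O\setminus\Gamma})\le\sum_{e\in\Gamma}\MI(\mu;Z_e\mid Z_{<e}).
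\]
The average of the right side over $r,s$ is at most $4m\cS/n^2=o(1)$. By Pinsker's inequality, up to an average distance $o(1)$, the vector $Z_\Gamma$ is uniform and independent of $(\mu,Z_{\mathcal O\setminus\Gamma})$. Adding $1$ to any of its coordinates therefore moves the law of $(\mu,Z|_{\mathcal O})$ by $o(1)+m/Q$ on average. Listing the entries column by column gives the same conclusion for $I\times\{j^*\}$. Total variation distance is invariant under shifts, so by the triangle inequality Change 1 moves the law of $V$ by $o(1)$.

\emph{Change 2.} Draw $G$ as Bernoulli$(\rho)$ also on the $2m-2$ entries of $(I\times J)\setminus(I^-\times J^-)$ other than $e^*$. This moves the law by at most $2m\rho=0.02$.

\emph{Change 3.} Draw $Y'$ uniformly from $[Q]^{n\times n}$, and put $Y=Y'-G$. This moves the law by at most $n^2/Q=o(1)$.

\emph{Comparing the changed worlds.} Condition on $X,Z,\mathcal O,I^-,J^-$. Then $e^*$ is uniform on a set $F$ of at least $n^2/5$ entries, and $V$ is determined by $e^*$ and $V'=(Y',\nu_1,\nu_2)$. Consider the experiment in which $G$ is zero on $I^-\times J^-$ and has independent Bernoulli$(\rho)$ entries everywhere else. Let $\cP$ be the law of $V'$ in this experiment, and let $\cP_{e,b}$ be its law given $G_e=b$. In the changed world $b$, the law of $V'$ given $e^*=e$ is exactly $\cP_{e,b}$.

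In this experiment $Y'$ is independent of $G$, so $\sum_{e\in F}\MI(G_e;V')\le\MI(G;V')\le2\cS$. On the other hand, $\cP_{e,1}-\cP=(1-\rho)(\cP_{e,1}-\cP_{e,0})$, and so
\[
\MI(G_e;V')\ge\rho\,D_{\mathrm{KL}}(\cP_{e,1}\,\|\,\cP)\ge\Omega(\rho)\,d_{\mathrm{TV}}(\cP_{e,1},\cP_{e,0})^2 .
\]
The average of $d_{\mathrm{TV}}(\cP_{e,1},\cP_{e,0})$ over $F$ is therefore $O(\sqrt{\cS/(\rho n^2)})=o(1)$. Altogether the original laws of $V$ are within $0.04+o(1)$ of each other, which is the desired contradiction.
\end{proof}

\subsection{One Pass}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:one}]
Let $K=K(D)$. Choose $x,y,u$ as in its definition with $\Delta=|f(x+u)-f(x)|>0$ and $|f(y+u)-f(y)|=\Delta/K$. Let $\eta>0$ be a small constant and $m=\min\{n,\lceil\eta K^2\rceil\}$. Alice holds a uniform $X\in\{0,1\}^{n\times m}$ and adds $uX$ to the first $m$ columns. Bob holds $j\in[m]$. He adds $x$ to every entry of column $j$, and $y$ to all other entries.

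Replacing the entries of $M$ outside column $j$ by $f(y)$ gives a matrix of rank at most $2$. Hence $\OPT\le n(m-1)\Delta^2/K^2\le\eta n\Delta^2$. Column $j$ of $M$ is $f(x)\one\pm\Delta X_{*j}$. If the output is correct, then $X_{*j}$ is within $\sqrt{2\eta n}$ of the span of $\one$ and the left factor.

The ball of radius $\sqrt n$ in this span has a $\sqrt{\eta n}$-net of size at most $(3/\sqrt\eta)^{k+1}=2^{o(n)}$. Rounding one of its points gives $X_{*j}$ with at most $24\eta n$ errors. For small $\eta$, the output thus confines $X_{*j}$ to a list of at most $2^{n/2}$ vectors with probability at least $2/3$. By Fano's inequality, Alice's message has at least $n/3-1$ bits of information about $X_{*j}$. This holds for every $j$ and the columns are independent, so $\cS\ge m(n/3-1)$.
\end{proof}

\subsection{Several Passes}

We use a weighted form of the information argument for multiparty disjointness. Let $h^2(P,P')=1-\sum_\omega\sqrt{P(\omega)P'(\omega)}$ be the squared Hellinger distance. Recall that $h$ is a metric and that $d_{\mathrm{TV}}\le\sqrt2\,h$. Consider a private-coin blackboard protocol in which each player holds one bit. Let $\Pi_z$ be the law of the transcript when $z$ is the set of players who hold $1$. We need three known facts.
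\begin{enumerate}[label=(\roman*),nosep]
\item If the input is uniform on $\{z,z'\}$, its mutual information with the transcript is at least $h^2(\Pi_z,\Pi_{z'})$ \cite{bjks04}.
\item For distinct players $i,j$, we have $h(\Pi_{\{i\}},\Pi_{\{j\}})=h(\Pi_\emptyset,\Pi_{\{i,j\}})$ \cite{bjks04}.
\item For every $z$, we have $h^2(\Pi_\emptyset,\Pi_z)\le O(1)\sum_{i\in z}h^2(\Pi_\emptyset,\Pi_{\{i\}})$, with an absolute constant \cite{j09}.
\end{enumerate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
If $A$ is zero outside one column, then $\OPT=0$ and the output must equal $M$. There are at least $2^n$ such matrices $M$, so $\cS=\Omega(n)$.

Let $c,y,x_1,\dots,x_t$ attain the minimum in \eqref{eq:H}, with signs $s_i$. Let $w_i\ge1/n$ be the $i$-th summand, and put $\rho=\sum_iw_i=H^{-1/2}$ and $\Delta=|f(y)-f(c)|$. Note that $t\le2n$. The stream first sets every entry to $c$. For each $i$ there are two players, $i^+$ and $i^-$. Player $i^\pm$ holds one bit for each entry, and adds $\pm(x_i-c)$ to the entry if the bit is $1$.

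Let $\eta=10^{-3}$ and $\pi_i=\eta/(n^2\rho w_i)$. Since $1/(n^2w_i)\le w_i$, we have $\sum_i\pi_i\le\eta$. Independently for each entry, draw a \emph{type} and a set $z$ of players who hold $1$:
\begin{itemize}[nosep]
\item with probability $\pi_i$ the type is $i^+$, and $z$ is uniform on $\{\emptyset,\{i^+\}\}$;
\item with probability $\pi_i$ the type is $i^-$, and $z$ is uniform on $\{\{i^+\},\{i^+,i^-\}\}$;
\item with the remaining probability the type is null, and $z=\emptyset$.
\end{itemize}
An entry deviates from $c$ only by taking a value $x_i$, which index $i$ causes with probability $\pi_i$. Thus
\begin{equation}\label{eq:noise}
\E\sum_e(M_e-f(c))^2\le n^2\sum_i\pi_iw_i^2\Delta^2=\eta\Delta^2 .
\end{equation}

Given the types, the inputs of the players are independent. So if we fix an entry $e$ and the types of the other entries, we obtain a private-coin protocol whose input is the set $z$ at $e$. Let $d(z,z')^2$ be the average of $h^2(\Pi_z,\Pi_{z'})$ over a uniform $e$ and these types. Then $d$ satisfies the triangle inequality, and also (ii) and (iii).

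Given the inputs and coins of all other players, the transcript is determined by the $p$ messages of one player. So, given the types, it has at most $p\cS$ bits of information about that player's input. The player's bits are independent given the types, and summing (i) over the entries shows that
\[
d(\emptyset,\{i^+\})\le\delta_i\quad\text{and}\quad d(\{i^+\},\{i^+,i^-\})\le\delta_i,\qquad\text{where }\delta_i^2=\frac{p\cS}{n^2\pi_i}=\frac{p\cS\rho w_i}{\eta}.
\]
By (ii), $d(\{i^+\},\{i^-\})\le2\delta_i$, and so $d(\emptyset,\{i^-\})\le3\delta_i$. For $z^*=\{i^{s_i}:i\le t\}$, fact (iii) gives
\[
d(\emptyset,z^*)^2=O\Big(\sum_i\delta_i^2\Big)=O(p\cS/H).
\]

Finally, $M_e=f(c)$ when $z=\emptyset$, and $M_e=f(y)$ when $z=z^*$. In both cases \eqref{eq:noise} shows that, with probability at least $0.99$, the matrix $M$ is within squared distance $\Delta^2/10$ of a matrix of rank at most $2$. A correct output is then within less than $\Delta/2$ of $M_e$ at entry $e$. So the two cases are told apart with probability at least $0.65$, and $d(\emptyset,z^*)=\Omega(1)$. Hence $p\cS=\Omega(H)$.
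\end{proof}

\appendix

\section{Proofs of the Preliminary Lemmas}\label{app:ineq}

We use the matrix Bernstein inequality \cite{t12}. Let $X_i$ be independent mean-zero matrices with both dimensions at most $n$. Suppose that $\norm{X_i}_2\le b$, and that $\sum_i\E X_iX_i^\top$ and $\sum_i\E X_i^\top X_i$ have operator norm at most $v$. Then
\[
\Pr\Big\{\Big\|\sum_iX_i\Big\|_2\ge x\Big\}\le2n\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $B=[M+N]_k$, and expand $\norm{M+N-B}_F^2\le\norm{M+N-[M]_k}_F^2$. Since $B-[M]_k$ has rank at most $2k$,
\[
\norm{M-B}_F^2-\OPT\le2\langle N,B-[M]_k\rangle\le2\sqrt{2k}\,\norm N_2\big(\norm{M-B}_F+\sqrt{\OPT}\big).
\]
If the last factor is zero there is nothing to prove. Otherwise divide by it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Let $N=p^{-1}\Omega\circ G-G$, $u=\sigma\sqrt{n/p}$ and $h=\lceil\log_2n\rceil$. Suppose first that the entries are fully independent. Bernstein's inequality, with $v=u^2$ and $b=\sigma/p\le u$, gives $\Pr\{\norm N_2\ge zu\}\le2n\exp(-z/3)$ for $z\ge1$. Hence $\E\tr(NN^\top)^h\le n^2\cdot O(hu)^{2h}$. The trace is a polynomial of degree $2h$ in the entries, so this bound also holds under $2h$-wise independence. Now apply Markov's inequality.
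\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
The diagonal entries of $\Delta$ are independent, with mean zero and variance $1/p_j-1$. They vanish when $p_j=1$. In (a), Bernstein's inequality applies to $\sum_j\Delta_{jj}z_jz_j^\top$ with $b=v=1/s$. Moreover,
\[
\E\norm{N\Delta Z}_F^2=\sum_j(1/p_j-1)\norm{N_{*j}}_2^2\norm{z_j}_2^2\le\norm N_F^2/s .
\]
In (b), both quantities have second moment $\sum_j(1/p_j-1)\norm{N_{*j}}_2^4\le E^4/(ks)$. Markov's inequality completes both parts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Use Lemma~\ref{lem:sample}(a) with $\eta=\sqrt\eps/2$, $N=G-GZZ^\top$ and $p_j=\min\{1,s\norm{z_j}_2^2+1/n\}$. Let $X$ minimize $\norm{(G-XZ^\top)S}_F$. Since $NZ=0$, the normal equations give $(X-GZ)(\Id+Z^\top\Delta Z)=N\Delta Z$. Thus $\norm{X-GZ}_F\le2\eta\norm N_F$. Finally, $\norm{G-XZ^\top}_F^2=\norm N_F^2+\norm{X-GZ}_F^2$.
\end{proof}

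\begin{proof}[Proof of Lemma~\ref{lem:priority}]
The second claim is Markov's inequality. For the first, let $\norm v_2=1$. The coordinates with $v_e^2\ge1/(8n^2)$ carry squared mass at least $7/8$. In one pairwise independent family, the number of $e$ whose variable is at most $v_e^2$ therefore has mean $\mu\ge7/16$. Its second moment is at most $\mu+\mu^2$, so it is positive with probability at least $\mu/(1+\mu)>1/4$. The claim follows from the independence of the $O(\log n)$ families.
\end{proof}

\section{Computing $K$ and $H$}\label{app:examples}

If $f$ is increasing, then $K(D)$ is the ratio of the largest to the smallest increment $f(x+1)-f(x)$ on $D$. This ratio is $\Theta(U)$ for $\ln(1+x)$, $\Theta(U^{|1-\alpha|})$ for $x^\alpha$, and $2$ for $\max\{x,x/2\}$. The same estimates hold on $D^+$. It remains to bound $H$ for the first three rows of Table~\ref{tab}.

\paragraph{The logarithm.} In \eqref{eq:H}, put $v_i=(x_i-c)/(1+c)$ and $\ell=\sum_i|f(x_i)-f(c)|=\sum_i|\ln(1+v_i)|$. If $\ell\le1/4$, then $\sum_i|v_i|\le2\ell\le1/2$, and so $|f(y)-f(c)|=|\ln(1+\sum_i\pm v_i)|\le4\ell$. If $\ell>1/4$, then $|f(y)-f(c)|\le4\ell\ln(1+U)$. Hence $H=O(\log^2n)$.

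\paragraph{Powers.} For $c\ge1$ and $x\ge0$ we have $|x^\alpha-c^\alpha|=\Theta(c^\alpha g(|x-c|/c))$, where $g(v)=v$ for $v\le1$ and $g(v)=v^\alpha$ for $v\ge1$. For $c=0$, the function $v^\alpha$ plays the role of $g$. If $\alpha\le1$, both functions are increasing and subadditive, so $H=O(1)$.

If $\alpha>1$, both satisfy $g(\sum_{i\le t}v_i)\le t^{\alpha-1}\sum_ig(v_i)$. The sum in \eqref{eq:H} is then $\Omega(t^{1-\alpha}+t/n)=\Omega(n^{1/\alpha-1})$. This order is attained by $c=0$, $x_i=1$ and $y=t=\lfloor n^{1/\alpha}\rfloor$. Hence $H=\Theta(n^{2-2/\alpha})$.

\paragraph{Signed entries.} For $\ln(1+|x|)$ and $|x|^\alpha$, take $c=-1$, $x_1=x_2=1$ and $y=3$. For $\max\{x,0\}$, take $c=-1$, $x_1=x_2=0$ and $y=1$. In each case $f(x_i)=f(c)\ne f(y)$, so $H\ge n^2/4$.

\end{document}
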